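\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\def\dm{\mathsf{D}^-}
\def\dM{\mathsf{D}^-(\operatorname{Mod}R)}
\def\h{\mathsf{H}}
\def\kos{\mathrm{K}}
\def\cone{\operatorname{cone}}
\def\thick{\operatorname{thick}}
\def\val{\operatorname{Val}}
\def\spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\sat{\mathsf{sat}}
\def\RG{\mathbf{R}\Gamma}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\C{\mathcal{C}}\def\E{\mathcal{E}}
\def\F{\mathcal{F}}\def\G{\mathcal{G}}\def\K{\mathcal{K}}\def\LL{\mathcal{L}}
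\def\M{\mathcal{M}}\def\OO{\mathcal{O}}\def\cS{\mathcal{S}}\def\W{\mathcal{W}}
\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}
\def\NN{\mathbb{N}}\def\PP{\mathbb{P}}\def\VV{\mathbb{V}}\def\Z{\mathbb{Z}}
\def\p{\mathfrak{p}}\def\m{\mathfrak{m}}
\def\xx{\boldsymbol{x}}\def\yy{\boldsymbol{y}}

\begin{document}
\title{Nonradical thick tensor ideals of right bounded derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\dm(R)$ be the right bounded derived category of finitely generated modules over a commutative noetherian ring $R$. Matsui and Takahashi classified its thick tensor ideals generated by bounded complexes. We study ideals with unbounded generators, in every dimension and without passing to radicals. First, for $R$ semilocal or quasi-excellent of finite dimension, we classify by valuations the ideals contracted from the right bounded derived category of all modules. Every thick tensor ideal lies between one of these and its square. Then, for the same rings, we classify the ideals generated by infinite sums of Koszul complexes in Smith normal form, where multiplicities also count. Finally, for every noetherian ring of dimension at least three, we show that the lattice of all thick tensor ideals contains a free lattice of infinite rank, and so satisfies no nontrivial lattice identity.
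\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Tensor triangular geometry classifies the \emph{radical} thick tensor ideals of a tensor triangulated category by the Thomason subsets of its Balmer spectrum \cite{B}. In a rigid category all thick tensor ideals are radical; the basic example is the category of perfect complexes, treated by Hopkins \cite{H} and Neeman \cite{N}. Without rigidity, the spectrum does not distinguish an ideal from its radical.

Let $R$ be a commutative noetherian ring. The right bounded derived category $\dm(R)$ of finitely generated $R$-modules is not rigid. The main theorem of Matsui and Takahashi \cite[Theorem A]{MT} matches its \emph{compact} thick tensor ideals, those generated by bounded complexes, with the specialization-closed subsets of $\spec R$. Over a discrete valuation ring, Sanders and Zhang \cite{SZ} computed the Balmer spectrum in terms of the growth of Loewy lengths of homology. They also related nonradical generation to growth up to a shift, and showed that multiplicities stop mattering after taking tensor powers. Zhu \cite{Z} lifted their lattice of radical ideals to other rings and categories. Our purpose is to classify nonradical ideals in arbitrary dimension, and to determine what obstructs a classification of all of them.

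Our invariants are the following. Let $\val R$ be the set of valuation rings $V$ of the residue fields $\kappa(\p)$ with $R/\p\subseteq V$. For $X\in\dm(R)$, $V\in\val R$ and $a\in V$, put
$$
P_X(V,a)=\sum_{n}\mu_V\bigl(a\,\h_n(X\otimes^{\mathbf L}_RV)\bigr)t^n\in\NN((t)),\qquad
\delta_X(V,a)=\operatorname{ord}_tP_X(V,a)\in\Z\cup\{\infty\},
$$
where $\mu_V$ is the minimal number of generators. Series are compared coefficientwise, and inequalities involving $V,a$ are required for all $V,a$. We write
\begin{align*}
\delta_X\preceq\delta_Y&\quad\text{if }\ \delta_X(V,a^c)\ge\delta_Y(V,a)-c\ \text{ for some }c\ge1,\\
P_X\preceq P_Y&\quad\text{if }\ P_X(V,a^c)\le B(t)\,P_Y(V,a)\ \text{ for some }c\ge1,\ B(t)\in\NN((t)).
\end{align*}
Let $\langle Y\rangle$ be the thick tensor ideal of $\dm(R)$ generated by $Y$. The \emph{saturation} $\X^\sat$ of a thick tensor ideal $\X$ is the intersection of $\dm(R)$ with the thick tensor ideal generated by $\X$ in the right bounded derived category $\dM$ of all modules. We call $\X$ \emph{saturated} if $\X=\X^\sat$. Our classification theorems assume:
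\begin{enumerate}
\item[(U)] $R$ is semilocal, or $R$ has finite dimension and is regular or quasi-excellent.
\end{enumerate}

\begin{thmm}[Theorem \ref{main} and Corollaries \ref{class}, \ref{slow}]\label{A}
Assume {\rm(U)}, and let $X,Y\in\dm(R)$.
\begin{enumerate}[\rm(1)]
\item $X\in\langle Y\rangle^\sat$ if and only if $\delta_X\preceq\delta_Y$. Hence the saturated thick tensor ideals correspond bijectively to the ideals of the join-semilattice of classes of the functions $\delta_X$.
\item If $\delta_X(V,a^c)\ge f(\delta_Y(V,a))$ for some $c$ and some nondecreasing function $f$ with $f(m)-m\to\infty$, however slowly, then $X\in\langle Y\rangle$.
\item Every thick tensor ideal $\X$ satisfies $\X^\sat\otimes\X^\sat\subseteq\X\subseteq\X^\sat$. All compact ideals and all radical ideals are saturated.
\end{enumerate}
\end{thmm}

\noindent
Some hypothesis on $R$ is needed (Remark \ref{hoch}), and $f(m)-m$ cannot be a constant in (2) (Example \ref{mult}). The reason for the latter is that saturation forgets multiplicities, which our second classification retains. A \emph{Smith complex} is a direct sum $\bigoplus_{n,j}\kos(\xx_{n,j})[n]\in\dm(R)$ of Koszul complexes on sequences of bounded length, with $(\xx_{n,1})\subseteq(\xx_{n,2})\subseteq\cdots$ for each $n$. Every compact ideal is generated by Smith complexes.

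\begin{thmm}[Theorem \ref{smith}]\label{B}
Assume {\rm(U)}. If $X,Y$ are finite direct sums of Smith complexes, then $X\in\langle Y\rangle$ if and only if $P_X\preceq P_Y$. Hence the thick tensor ideals generated by Smith complexes correspond bijectively to the ideals of the join-semilattice generated by the classes of the counting functions
$$
(V,a)\longmapsto\textstyle\sum_n\#\{j\mid a\notin\xx_{n,j}V\}\,t^n.
$$
\end{thmm}

One would most like to describe the lattice of \emph{all} thick tensor ideals as a lattice of subsets, as is done for compact ideals in \cite{MT}. This requires distributivity; see \cite{GS}. Verasdanis \cite{Ve} has used trivial extensions to construct categories whose lattice of thick tensor ideals is not distributive. For $\dm(R)$ we show that every nontrivial lattice identity fails, and that it fails among ideals with a common saturation. Here (U) is not assumed.

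\begin{thmm}[Theorem \ref{free}]\label{C}
Let $R$ be any commutative noetherian ring and $\p$ a prime ideal of height at least three. There is a complex $G=\bigoplus_{n\ge1}(R/\p^{L_n})[n^2]$ such that the lattice of thick tensor ideals between $\langle G\rangle$ and $\langle G\rangle^\sat$ contains a free lattice on countably infinitely many generators.
\end{thmm}

\noindent
Thus we do not classify all thick tensor ideals. In dimension at least three, no classification by subsets, with meets and joins given by intersections and unions, exists. Whether Theorem \ref{C} holds in height two is left open.

Section \ref{basic} contains the formal properties of the invariants and the nilpotence statement that we need. Theorems \ref{A} and \ref{B} are proved in Sections \ref{sect:sat} and \ref{sect:smith}. Section \ref{sect:free}, which does not use the earlier results, proves Theorem \ref{C}.

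\section{Valuative invariants of complexes}\label{basic}

In this section we obtain the necessary conditions in Theorems \ref{A} and \ref{B}, and record what (U) is used for.

\begin{conv}
Complexes are indexed homologically, and $\otimes$ between complexes of $R$-modules means $\otimes_R^{\mathbf L}$. An object $X$ of $\dM$ is represented by a complex of free modules with $X_n=0$ for $n\ll0$, of finite ranks if $X\in\dm(R)$. The brutal truncations are the subcomplex $X_{\le n}$ and the quotient $X_{\ge n}$. We put $(-)^*=\Hom_R(-,R)$. An \emph{$s$-fold extension} of objects $A_1,\dots,A_s$ is an object obtained from them by $s-1$ successive exact triangles. An \emph{ideal} of a join-semilattice is a nonempty lower set closed under finite joins.
\end{conv}

Let $V$ be a valuation ring. Finitely generated submodules of $V^k$ are free of rank at most $k$, so $\mu_V$ does not increase on passing to finitely generated submodules. Also, matrices over $V$ have Smith normal forms. Hence for $X\in\dm(R)$ the complex $X\otimes V$ is a direct sum of \emph{elementary complexes} $V[n]$ and $\kos(b)[n]$ with $0\ne b\in V$. For $a\ne0$, the coefficient of $t^n$ in $P_X(V,a)$ counts the summands $V[n]$ and the summands $\kos(b)[n]$ with $a\notin bV$. On the remaining summands $a$ is null-homotopic.

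\begin{lem}\label{formal}
Let $X,X',X'',Z\in\dm(R)$.
\begin{enumerate}[\rm(1)]
\item $P_{X\oplus Z}=P_X+P_Z$ and $P_{X[1]}=tP_X$.
\item An exact triangle $X'\to X\to X''\to X'[1]$ gives $P_X(V,ab)\le P_{X'}(V,a)+P_{X''}(V,b)$.
\item $P_{X\otimes Z}\le P_X\cdot\sum_n(\operatorname{rank}Z_n)t^n$ and $\delta_{X\otimes Z}=\delta_X+\delta_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear. For (2), let $H'\to H\to H''$ be the exact sequence of $n$th homologies over $V$. Then $bH$ lies in the sum of the image of $H'$ and a submodule with $\mu_V(bH'')$ generators. So $abH$ lies in a module with $\mu_V(aH')+\mu_V(bH'')$ generators. Assertion (3) is checked on elementary complexes, using $\kos(b)\otimes_V\kos(b')\cong\kos(b)\oplus\kos(b)[1]$ for $b'\in bV$.
\end{proof}

\begin{prop}\label{nec}
Let $X,Y\in\dm(R)$. If $X\in\langle Y\rangle$, then $P_X\preceq P_Y$. If $X\in\langle Y\rangle^\sat$, then $\delta_X\preceq\delta_Y$.
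\end{prop}

\begin{proof}
By Lemma \ref{formal}, the objects $X$ with $P_X\preceq P_Y$ form a thick tensor ideal.

For $X\in\dM$, define $\delta_X(V,a)$ as the infimum of the integers $n$ such that $a\,\h_n(X\otimes W)\ne0$ for some complex $W$ of $V$-modules in nonnegative degrees. The decomposition into elementary complexes shows that this extends the earlier definition. An exact triangle as in Lemma \ref{formal} gives $\delta_X(V,ab)\ge\min\{\delta_{X'}(V,a),\delta_{X''}(V,b)\}$, and $\delta_{X\otimes Z}\ge\delta_X+k$ if $Z$ lives in degrees $\ge k$. So the objects $X$ with $\delta_X\preceq\delta_Y$ form a thick tensor ideal of $\dM$.
\end{proof}

For the converses we rely on two published results.
\begin{enumerate}
\item[(F1)] (Bhatt \cite{Bh}) If $S$ is a regular noetherian ring and $T\to\spec S$ is proper and surjective, then $S\to\RG(T,\OO_T)$ splits in the derived category.
\item[(F2)] (Gabber \cite[Expos\'e VII]{ILO} and Bhatt--Scholze \cite[Proposition 11.25]{BS}; see \cite[Sections 4, 5]{A}) If $R$ is quasi-excellent of finite dimension, then there is a regular $R$-algebra $S$ of finite dimension such that some tensor power of the fiber $F_S\to R$ of $R\to S$ is zero.
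\end{enumerate}
Combining such splittings with Gabber's theorem to obtain uniform bounds is the method of Ma, McDonald, R.G. and Schwede \cite{MMRS}. We need the following consequence, which serves only as a tool.

\begin{prop}\label{nil}
Assume {\rm(U)}. There is an integer $e\ge1$ such that $f^{\otimes e}=0$ for every morphism $f$ of perfect complexes with $f\otimes V=0$ for all $V\in\val R$.
\end{prop}

\begin{proof}
By duality, regard $f$ as a class $\xi\in\h_0(C)$ with $C$ perfect. Any homomorphism from $R$ to a valuation ring factors through a member of $\val R$, so the hypothesis is stable under base change. Completion, being faithfully flat, reduces the semilocal case to the quasi-excellent one. In the situation of (F2), a class of $\h_0(C)$ which dies over $S$ lifts to $\h_0(C\otimes F_S)$, so a fixed tensor power of it vanishes. We may therefore assume that $R$ is a regular domain, of dimension $d$ say.

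Each valuation ring between $R$ and its fraction field contains a subring $R[g_1/g_0,\dots,g_k/g_0]$ over which $\xi$ dies. As the Zariski--Riemann space is quasi-compact, finitely many such subrings suffice. Let $\pi:T\to\spec R$ be the blowup of the product of the corresponding ideals $(g_0,\dots,g_k)$. A local ring $O$ of $T$ is dominated by one of these valuation rings $V$. If $V$ contains $R[g_1/g_0,\dots,g_k/g_0]$, then $g_0$ generates the principal ideal $(g_0,\dots,g_k)O$, so $O$ contains this subring too. Thus $\pi^*\xi$ vanishes in the homology sheaf $\mathcal H_0(\pi^*C)$, and $\pi^*\xi:\OO_T\to\pi^*C$ factors through the soft truncation $\tau_{\ge1}\pi^*C$. Its $(d+1)$st tensor power then factors through a complex in degrees $\ge d+1$, and is zero because $\dim T\le d$. Now (F1) gives $\xi^{\otimes(d+1)}=0$.
\end{proof}

\section{Classification of saturated thick tensor ideals}\label{sect:sat}

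In this section we prove Theorem \ref{A}. We compare complexes over the ring $\VV=\prod_{V\in\val R}V$ and then return to finitely generated modules. Fix an exact triangle $F\xrightarrow{\psi}R\to\VV\to F[1]$, with $F$ in degrees $\ge-1$. An object of $\dM$ is \emph{countable} if it is represented by free modules of countable rank.

\begin{lem}\label{phantom}
Assume {\rm(U)}, and let $e$ be as in Proposition \ref{nil}. Let $g:X'\to X$ be a morphism in $\dM$ with $X'$ countable. If $g$ factors through $X\otimes\psi^{\otimes2e}$, then $g=0$.
\end{lem}

\begin{proof}
The complex $F$ is the directed union of finite free subcomplexes $F'$. Each $\psi|_{F'}$ vanishes over every $V$, so $(\psi|_{F'})^{\otimes e}=0$. For any $W$, a morphism from a perfect complex to $W\otimes F^{\otimes e}$ factors through some $W\otimes F'^{\otimes e}$, and is therefore killed by $W\otimes\psi^{\otimes e}$. It follows that $g=g_2g_1$, where $g_1$ and $g_2$ kill all morphisms from perfect complexes. Since $X'$ is the union of a sequence of perfect complexes $C_i$, there is an exact triangle $\bigoplus C_i\to\bigoplus C_i\to X'\to\bigoplus C_i[1]$. So $g_1$ factors through $\bigoplus C_i[1]$, and $g_2g_1=0$.
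\end{proof}

Fix $Y\in\dm(R)$. As in the proof of \cite[Proposition 2.9]{MT}, we use the morphisms
$$
\eta_m:R\to(Y_{\le m})^*\otimes Y
$$
which correspond to the inclusions $Y_{\le m}\subseteq Y$. Let $b_{m,V}$ generate the annihilator of the $V$-module $\bigoplus_{i\le m}\h_i(Y\otimes V)$, and put $b_m=(b_{m,V})_V\in\VV$.

\begin{lem}\label{split}
If $b_m$ is null-homotopic on a complex $T$ of $\VV$-modules, then $\eta_m\otimes T$ is a split monomorphism.
\end{lem}

\begin{proof}
Let $\xi:J\to R$ be the fiber of $\eta_m$. We claim that $J\to R\to V$ is a multiple of $b=b_{m,V}$ in the $V$-module $\Hom_{\dM}(J,V)$. This is trivial if $b$ is a unit. If $b=0$, then $Y\otimes V$ has a summand $V[i]$ with $i\le m$, so $\eta_m\otimes V$ splits and $\xi\otimes V=0$. Otherwise $Y\otimes V$ has a summand $\kos(b)[i]$ with $i\le m$. The maps $V[i]\to Y_{\le m}\otimes V$ and $Y\otimes V\to\kos(b)[i]$ show that the canonical map $V\to\kos(b)$ factors through $\eta_m\otimes V$. It therefore kills $\xi\otimes V$, which proves the claim.

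Taking the product over $V$, we see that $\xi\otimes\VV$ is a multiple of $b_m$. Hence $\xi\otimes T=0$.
\end{proof}

Next fix integers $m(n)$ for $n\ge n_0$. We treat two settings at once.
\begin{enumerate}[(i)]
\item The sequence $n-m(n)$ is bounded below, $\C$ is the category of countable objects, and $\Y$ is the thick tensor ideal of $\dM$ generated by $Y$.
\item The sequence $n-m(n)$ tends to infinity, $\C=\dm(R)$, and $\Y=\langle Y\rangle$.
\end{enumerate}
Call $T\in\dM$ \emph{effaceable} if for every $u:X'\to T$ with $X'\in\C$ there is a morphism $g:X''\to X'$ in $\C$ such that $ug=0$ and $\cone g\in\Y$. Effaceable objects are closed under direct summands. They are closed under extensions as well, since the morphisms with cone in $\Y$ are closed under composition.

\begin{lem}\label{eff}
Fix $k\in\Z$. For $n\ge n_0$, let $T_n$ be a complex in degrees $\ge n-k$ such that $\eta_{m(n)}\otimes T_n$ is a split monomorphism. Then $T=\bigoplus_nT_n$ is effaceable.
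\end{lem}

\begin{proof}
We have $T=\prod_nT_n$, so a morphism $u:X'\to T$ is determined by its components $u_n$. For degree reasons $u_n$ factors through $X'_{\ge n-k}$. By the splitting and the naturality of $\eta_{m(n)}\otimes-$, it factors further through the chain map
$$
h_n:X'\to X'_{\ge n-k}\xrightarrow{\eta_{m(n)}\otimes1}Y\otimes Z_n,\qquad Z_n=(Y_{\le m(n)})^*\otimes X'_{\ge n-k}.
$$
In each degree only finitely many $h_n$ are nonzero, so they define a chain map $h:X'\to Y\otimes Z$ with $Z=\bigoplus_nZ_n$. As $Z_n$ lives in degrees $\ge n-k-m(n)$, we have $Z\in\C$ in both settings. The fiber $g$ of $h$ has the required properties.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main}
Assume {\rm(U)}, and let $X,Y\in\dm(R)$.
\begin{enumerate}[\rm(1)]
\item $X\in\langle Y\rangle^\sat$ if and only if $\delta_X\preceq\delta_Y$.
\item Let $f:\Z\to\Z$ be nondecreasing with $\lim_{m\to\infty}(f(m)-m)=\infty$, and put $f(\infty)=\infty$. If $\delta_X(V,a^c)\ge f(\delta_Y(V,a))$ for some $c\ge1$, then $X\in\langle Y\rangle$.
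\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{nec} gives the ``only if'' part of (1). Let $X$ live in degrees $\ge n_0$. For the ``if'' part, take $c$ from the definition of $\preceq$, put $m(n)=n+c$, and use setting (i). For (2), let $m(n)$ be the least $m\ge0$ with $f(m+1)>n$; then $n-m(n)\to\infty$, and we use setting (ii). We have to show that $X\in\Y$.

In both cases $\delta_Y(V,a)>m(n)$ implies $\delta_X(V,a^c)>n$. Hence $b_{m(n),V}^c$ kills $\h_n(X\otimes V)$. Collect the elementary summands $V[n]$ and $\kos(b)[n]$ of $X\otimes V$ for each $n$, and take the product over $V$. This gives
$$
X\otimes\VV\cong\textstyle\bigoplus_{n\ge n_0}A_n,
$$
where $A_n$ is a complex of $\VV$-modules in degrees $n$ and $n+1$ on which $b_{m(n)}^c$ is null-homotopic. So $A_n$ is a direct summand of $A_n\otimes_\VV\kos(b_{m(n)}^c)$, which is a $c$-fold extension of copies of $A'_n=A_n\otimes_\VV\kos(b_{m(n)})$.

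For each $k\ge0$, the complex $\bigoplus_nA_n'\otimes F^{\otimes k}$ is effaceable by Lemmas \ref{split} and \ref{eff}. Hence so is $X\otimes\VV\otimes F^{\otimes k}$. By the octahedral axiom, $T=X\otimes\cone(\psi^{\otimes2e})$ is a $2e$-fold extension of the latter objects with $0\le k<2e$, so $T$ is effaceable. Apply this to the canonical morphism $X\to T$. We get $g:X''\to X$ in $\C$ which factors through $X\otimes\psi^{\otimes2e}$ and has cone in $\Y$. Lemma \ref{phantom} shows that $g=0$. Therefore $X$ is a direct summand of $\cone g$.
\end{proof}

Let $\Delta(R)$ be the set of functions $\delta_X$ with $X\in\dm(R)$, modulo the equivalence defined by the preorder $\preceq$. It is a join-semilattice, with join given by $\delta_{X\oplus Y}=\min\{\delta_X,\delta_Y\}$.

\begin{cor}\label{class}
Assume {\rm(U)}.
\begin{enumerate}[\rm(1)]
\item The map $\X\mapsto\{[\delta_X]\mid X\in\X\}$ is a bijection from the saturated thick tensor ideals of $\dm(R)$ to the ideals of $\Delta(R)$.
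\item If $\X$ is any thick tensor ideal and $X,X'\in\X^\sat$, then $X\otimes X'\in\X$. In particular, radical ideals are saturated.
\end{enumerate}
\end{cor}

\begin{proof}
The saturation $\X^\sat$ is the directed union of the $\langle Y\rangle^\sat$ with $Y\in\X$, so (1) follows from Theorem \ref{main}(1). In (2), choose $Y\in\X$ with $X,X'\in\langle Y\rangle^\sat$. Lemma \ref{formal}(3) gives $\delta_{X\otimes X'}(V,a^c)\ge2\delta_Y(V,a)-2c$ for some $c$, and Theorem \ref{main}(2) applies.
\end{proof}

Call $Y\in\dm(R)$ \emph{slow} if the hypothesis of Theorem \ref{main}(2) holds with $X=Y$ for some $f$ and $c$. For slow generators, $\delta$ loses no information.

\begin{cor}\label{slow}
Assume {\rm(U)}, and let $\X$ be generated by slow complexes. Then $\X$ is saturated, and no other thick tensor ideal has saturation $\X$. This applies to every compact ideal.
\end{cor}

\begin{proof}
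Let $Y$ be slow. Composing the defining inequalities and using Theorem \ref{main}(2), we see that $\delta_X\preceq\delta_Y$ implies $X\in\langle Y\rangle$, and that $\delta_Y\preceq\delta_X$ implies $Y\in\langle X\rangle$. As finite direct sums of slow complexes are slow, the first assertions follow. A compact ideal is generated by Koszul complexes \cite[Corollary 2.11 and Theorem 2.12]{MT}. For these, $\delta$ takes only the values $0$ and $\infty$, so they are slow.
\end{proof}

\begin{ex}
Let $g:\NN\to\NN$ be nondecreasing with $g(n+\omega(n))\le c\,g(n)$ for some $c$ and some nondecreasing unbounded $\omega$. For instance, take $g(n)=n^d$ or $g(n)=\lceil2^{\sqrt n}\rceil$. Let $I=(x_1,\dots,x_r)$. Then $Y=\bigoplus_{n\ge0}\kos(x_1^{g(n)},\dots,x_r^{g(n)})[n]$ is slow, because $\delta_Y(V,a)=\inf\{n\mid a\notin I^{g(n)}V\}$. Under (U) we obtain $\langle Y\rangle=\{X\mid\delta_X\preceq\delta_Y\}$. For a discrete valuation ring and $g(n)=n^d$, this is \cite[Theorem F(1)]{MT}.
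\end{ex}

\begin{rem}\label{hoch}
Theorem \ref{main} fails for some noetherian domains. Apply Hochster's construction \cite{Ho} to the rings $k[s^n,s^{n+1}]$ with $n\ge2$. It gives a noetherian domain $R$ whose local ring at the $n$th maximal ideal $\m_n$ is that of $k_n[s^n,s^{n+1}]$ at the origin, for a field $k_n\supseteq k$. The elements $a_n=s^{n+1}$ and $b_n=s^n$ lie in no maximal ideal but $\m_n$. Put $X=\bigoplus(R/b_n)[2n]$ and $Y=\bigoplus(R/a_n)[n]$. From $a_n^n=b_n^{n+1}$ we get $a_n\in b_nV$, so $\delta_X\ge2\delta_Y$. If $X$ were in $\langle Y\rangle^\sat$, there would be a single $c$ such that $a_n^c$ kills $X_{\m_n}$ for all $n$. But $a_n^c\notin b_nR_{\m_n}$ for $n>c$.
\end{rem}

\section{Classification of thick tensor ideals generated by Smith complexes}\label{sect:smith}

In this section we take multiplicities into account and prove Theorem \ref{B}.

\begin{dfn}
Let $\xx_{n,j}$, for $n\in\Z$ and $j\ge1$, be sequences in $R$ of length at most $r$ such that $(\xx_{n,j})\subseteq(\xx_{n,j+1})$. Assume that for each $m$ only finitely many of the ideals $(\xx_{n,j})$ with $n\le m$ are proper. The associated \emph{Smith complex} and \emph{counting function} are
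$$
X=\textstyle\bigoplus_{n,j}\kos(\xx_{n,j})[n],\qquad N_X(V,a)=\sum_n\#\{j\mid a\notin\xx_{n,j}V\}\,t^n.
$$
Summands belonging to the unit ideal are contractible and are omitted. We extend $N$ additively to finite direct sums of Smith complexes.
\end{dfn}

Over $V$, an invertible matrix transforms any finite sequence into one of the form $b,0,\dots,0$. Hence $N_X\le P_X\le(1+t)^rN_X$, so $N_X$ and $P_X$ are equivalent under $\preceq$. The classes of the counting functions of finite sums of Smith complexes form a join-semilattice $\Pi(R)$ under addition.

In the next lemma it is essential that the bounds do not depend on the number of sequences $\yy_\nu$.

\begin{lem}\label{cover}
Assume {\rm(U)} and fix $r,c\ge1$. There is an integer $s$ with the following property. Let $\xx,\yy_1,\yy_2,\dots$ be sequences of length at most $r$, with $(\yy_\nu)=R$ for almost all $\nu$. Suppose that $(\bigcap_\nu\yy_\nu V)^c\subseteq\xx V$ for all $V\in\val R$. Then $\kos(\xx)$ is a direct summand of an $s$-fold extension of direct summands of
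$$
\textstyle\bigoplus_{\nu\ge1}\bigoplus_{|l|\le s}\kos(\yy_\nu)[l]^{\oplus s\nu^s}.
$$
\end{lem}

\begin{proof}
Let $\xi$ be the fiber of the diagonal morphism from $R$ to the perfect complex $C=\bigoplus_\nu\kos(\yy_\nu)$. Given $V$, choose $\nu$ such that $\yy_\nu V=bV$ is smallest. The canonical map $V\to\kos(b)$ factors through $V\to C\otimes V$, so $\xi\otimes V$ is a multiple of $b$. As $b^c\in\xx V$, the morphism $\xi^{\otimes c}\otimes\kos(\xx)$ vanishes over $V$. Since $\kos(\xx)$ is a direct summand of $\kos(\xx)^{\otimes e}$, Proposition \ref{nil} gives $\xi^{\otimes u}\otimes\kos(\xx)=0$ for $u=ce$. So $\kos(\xx)$ is a direct summand of $\kos(\xx)\otimes\cone(\xi^{\otimes u})$.

Expanding the $u$th tensor power of $\cone(R\to C)$ shows that $\cone(\xi^{\otimes u})$ is a $u$-fold extension of the complexes $C^{\otimes k}[1-k]^{\oplus\binom uk}$ with $1\le k\le u$. The complex $\kos(\xx)\otimes C^{\otimes k}$ is a direct sum indexed by $k$-tuples of positive integers, at most $\nu^k$ of which have largest entry $\nu$. The summand for such a tuple is the tensor product of $\kos(\yy_\nu)$ with a Koszul complex on at most $rk$ elements. Filter all these latter Koszul complexes by degree. This takes $rk+1$ steps, with free layers of rank at most $2^{rk}$. All the resulting bounds depend only on $r$ and $u$.
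\end{proof}

\begin{thm}\label{smith}
Assume {\rm(U)}, and let $X,Y$ be finite direct sums of Smith complexes. Then $X\in\langle Y\rangle$ if and only if $P_X\preceq P_Y$. Consequently, the thick tensor ideals generated by Smith complexes correspond bijectively to the ideals of $\Pi(R)$.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{nec}. For sufficiency, we may assume that $X$ is a single Smith complex, given by sequences $\xx_{n,j}$, and after a shift that
$$
N_X(V,a^c)\le\bigl(\textstyle\sum_{i\ge0}B_it^i\bigr)N_Y(V,a).
$$
Enumerate as $(i_\nu,Y^\nu)$, $\nu\ge1$, the pairs consisting of an integer $i\ge0$ and one of the finitely many Smith summands of $Y$. Then $i_\nu\to\infty$. Let $\yy^\nu_{n,j}$ be the sequences defining $Y^\nu$, and put $\beta_\nu=2^\nu(B_{i_\nu}+1)$.

Fix $(n,j)$, and put $\yy_\nu=\yy^\nu_{n-i_\nu,\lceil j/\beta_\nu\rceil}$. Almost all of these generate the unit ideal. Let $a\in\bigcap_\nu\yy_\nu V$. By the chain condition for $Y^\nu$, the coefficient of $t^{n-i_\nu}$ in $N_{Y^\nu}(V,a)$ is less than $j/\beta_\nu$. So the coefficient of $t^n$ in $N_X(V,a^c)$ is at most $\sum_\nu B_{i_\nu}j/\beta_\nu<j$. The chain condition for $X$ now gives $a^c\in\xx_{n,j}V$.

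Thus Lemma \ref{cover} applies to every $\kos(\xx_{n,j})$, with the same $s$. Shift by $n$ and take the direct sum over $(n,j)$. Each value of $\lceil j/\beta_\nu\rceil$ is taken $\beta_\nu$ times. So $X$ is a direct summand of an $s$-fold extension of direct summands of $Y\otimes Z$, where
$$
Z=\textstyle\bigoplus_{\nu\ge1}\bigoplus_{|l|\le s}R[i_\nu+l]^{\oplus s\nu^s\beta_\nu}.
$$
Since $i_\nu\to\infty$, we have $Z\in\dm(R)$, and hence $X\in\langle Y\rangle$.

The last assertion follows, because an ideal generated by Smith complexes is the directed union of the ideals generated by their finite direct sums.
\end{proof}

\begin{ex}\label{mult}
Let $(R,xR)$ be a discrete valuation ring. Put $Y=\bigoplus_{n\ge1}(R/x^{2^n})[n]$ and $X=\bigoplus_{n\ge1}(R/x^{2^n})^{\oplus n}[n]$, so that $\delta_X=\delta_Y$. Take $V=R$, $a=x^{2^m}$ and $c\le2^k$. The coefficient of $t^{m+k+1}$ in $P_X(V,a^c)$ is $m+k+1$, whereas that in $B(t)P_Y(V,a)$ does not depend on $m$. Hence no shift of $X$ lies in $\langle Y\rangle$. Compare the study of ``explodable'' complexes in \cite{SZ}.
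\end{ex}

\section{Free lattices of thick tensor ideals}\label{sect:free}

In this section $R$ is any commutative noetherian ring, and we prove Theorem \ref{C}. We first violate a given lattice inequality with representations of a quiver, and then carry these into $\dm(R)$.

Representations of quivers are taken in finitely generated free abelian groups. A class of representations is \emph{thick} if it contains $0$, is closed under direct summands, and has the two-out-of-three property for short exact sequences. Let $\Lambda$ be the free lattice on a countably infinite set of generators. We use the same letter for a lattice term and its value in $\Lambda$. The alternating paths below adapt the device in J\'onsson's proof \cite{J} that every lattice embeds in a partition lattice.

\begin{lem}\label{quiver}
Let $p,q$ be lattice terms with $p\nleq q$ in $\Lambda$. There are a finite quiver with arrows labeled by terms, and thick classes $\cS_s$ $(s\in\Lambda)$ of its representations, such that:
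\begin{enumerate}[\rm(1)]
\item $\cS_{s\vee s'}=\thick(\cS_s\cup\cS_{s'})$; in particular $s\le s'$ implies $\cS_s\subseteq\cS_{s'}$.
\item An arrow labeled $r$ acts bijectively in every member of $\cS_r$.
\item Some member of $\cS_p$ has different ranks at the two ends of some arrow labeled $q$.
\item An arrow labeled $a\vee b$ has parallel arrows labeled $a$ and $b$. An arrow labeled $a\wedge b$ has a parallel path of four arrows labeled $a,b,a,b$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with two vertices joined by one arrow labeled $q$. Let $\cS_s=0$ if $s\le q$, and let $\cS_s$ be the thick closure of $(\Z\to0)$ otherwise. Then (1)--(3) hold. We show how to supply what (4) requires for one arrow $\varepsilon:v\to w$ while keeping (1)--(3). The new labels are shorter terms, so the process terminates.

If $\varepsilon$ is labeled $a\vee b$, add the two parallel arrows, let them act as $\varepsilon$ does, and take thick closures.

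If $\varepsilon$ is labeled $a\wedge b$, add a path $v\to u_1\to u_2\to u_3\to w$ labeled $a,b,a,b$. An old representation $U$ has the extensions
$$
E_1U:\ U_v\xrightarrow{\varepsilon}U_w=U_w=U_w=U_w,\qquad
E_2U:\ U_v=U_v\xrightarrow{\varepsilon}U_w=U_w=U_w,
$$
and $E_1,E_2$ are exact functors. Let $I_{ij}$ be the representation with $\Z$ at $u_i,\dots,u_j$, identity maps between these, and $0$ elsewhere. Define $\cS'_s$ as the thick closure of the following objects:
\begin{itemize}
\item $E_2\cS_s$ if $s\le a$, and $E_1\cS_s$ otherwise;
\item $I_{23}$ if $s\nleq b$;
\item $I_{12}$ if $s\nleq a$.
\end{itemize}
The first and third new arrows are bijective in $E_2U$ and $I_{23}$. The second and fourth are bijective in $E_1U$ and $I_{12}$. If $s\le a\wedge b$ and $U\in\cS_s$, then $E_1U\cong E_2U$. Hence (2) persists, and so does (3).

It remains to check (1). If $s\vee s'\le a$, the three classes involved are all defined using $E_2$. If $s\vee s'\le b$, they can all be defined using $E_1$. In these cases (1) follows from exactness and the old (1). Otherwise both sides of (1) contain $I_{23}$ and $I_{12}$. The exact sequence
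$$
0\to I_{23}\to I_{13}\oplus I_{22}\to I_{12}\to0
$$
shows that both sides contain $I_{22}$, and hence $I_{11}=I_{12}/I_{22}$. Consider the extension of $U$ given by
$$
U_v\hookrightarrow U_v\oplus U_w\xrightarrow{(\varepsilon,1)}U_w=U_w=U_w.
$$
It contains $E_2U$ and maps onto $E_1U$, and the cokernel and kernel are direct sums of copies of $I_{11}$. So $E_1$ and $E_2$ are interchangeable on both sides, and (1) follows as before.
\end{proof}

We turn to the geometry. The numerical behavior used below is of the kind found in the lim Ulrich sequences of \cite{IMW}. Let $\p$ be a prime of height $d\ge3$, and choose $x,y,z\in\p$ forming part of a system of parameters of $R_\p$. Let $S=\PP^1_R\times_R\PP^1_R$, with coordinates $(\alpha_0:\alpha_1)$ and $(\beta_0:\beta_1)$. Let $\K$ be the Koszul complex on the sections
$$
x\alpha_1-y\alpha_0\in\Gamma(\OO(1,0)),\qquad x\beta_1-z\beta_0\in\Gamma(\OO(0,1)),
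$$
and let $\Sigma\subseteq S$ be their zero scheme. After inverting $x$, the map $\Sigma\to\spec R$ is an isomorphism and $\K$ resolves $\OO_\Sigma$.

\begin{lem}\label{kunneth}
There is an integer $c_0$ with the following property. For every bounded complex $\G$ of coherent sheaves on $\Sigma$ and every line bundle $\LL$ on $S$, there is a morphism
$$
\RG(\G)\otimes\RG(\K\otimes\LL)\to\RG(\G\otimes\LL),
$$
natural in $\LL$, whose cone is killed by $x^{c_0}$.
\end{lem}

\begin{proof}
On $\Sigma\times_RS$, the complex $\mathrm{pr}_2^*\K$ maps to the structure sheaf of the graph of $\Sigma\hookrightarrow S$. The cone is bounded, coherent and supported where $x=0$, so some $x^{c_0}$ kills it in the derived category. Take the derived tensor product with $\mathrm{pr}_1^*\G\otimes\mathrm{pr}_2^*\LL$ and apply $\RG$. As $S$ is flat over $R$, the K\"unneth formula identifies the result with the stated morphism.
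\end{proof}

The scheme $\Sigma$ contains the whole fiber of $S$ over $\p$. Let $O$ be the local ring of $\Sigma$ at the generic point of this fiber. Its maximal ideal is $\p O$, and $\dim O\ge d-2>d-3=\dim O/xO$. By comparing Hilbert--Samuel functions, we can choose integers $1=L_0<L_1<\cdots$ such that
$$
\ell\bigl(x^{nL_{n-1}}(O/\p^{L_n}O)\bigr)\ge r_n/2,\qquad\text{where }r_n=\ell(O/\p^{L_n}O).
$$
Put $\F_n=\OO_\Sigma/\p^{L_n}\OO_\Sigma$ and $\K_n=\K/\p^{L_n}\K$. Write $\ell_\p(M)$ for the length of $M_\p$. Choose $N=N_n$ so large that:
\begin{enumerate}
\item[(N1)] $\F_n(N,N)$ has no higher cohomology, and $D_n=\Gamma(\F_n(N,N))$ satisfies $\ell_\p(D_n)\le2r_nN^2$ and $\ell_\p(x^{nL_{n-1}}D_n)\ge r_nN^2/4$.
\item[(N2)] For $\G\in\{\F_n,\K_n\}$ and $|i|\le n$, the total homologies of $\RG(\G(iN,0))$ and $\RG(\G(0,iN))$ have $\ell_\p\le N^2/n$.
\end{enumerate}
Condition (N1) follows from Serre vanishing: over $R_\p/\p^{L_n}R_\p$, a coherent sheaf of generic length $r$ has Hilbert polynomial $rN^2+O(N)$. For (N2), pushing forward to one factor $\PP^1$ shows that the lengths are $O(N)$.

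Let $\A_0$ be the abelian category of sequences $M=(M_n)_{n\ge1}$ of finitely generated $R$-modules. Given a nonprincipal ultrafilter $\omega$ on the positive integers, put
$$
\lambda(M)=\inf_{c\ge1}\ \lim_{n\to\omega}\frac{\ell_\p(x^{cL_{n-1}}M_n)}{r_nN_n^2}\in[0,\infty].
$$
Let $\ell$ be any additive function with values in $[0,\infty]$ on an abelian category, and $T$ an endomorphism of a short exact sequence $0\to M'\to M\to M''\to0$. Looking at the subobject $TM\cap M'$ of $TM$ and at its image under $T$, we get
\begin{equation}\label{rank}
\ell(T^2M)\le\ell(TM')+\ell(TM'')\le\ell(TM).
\end{equation}
Hence $\lambda$ is additive. It descends to the Serre quotient $\A$ of $\A_0$ by the objects with $\lambda=0$. By (N1), the object $D=(D_n)$ has $0<\lambda(D)<\infty$.

Let $\varphi_n:S\to\PP^1_\Z\times\PP^1_\Z$ raise all coordinates to the power $N_n$. For a bounded complex $\E$ of finite sums of line bundles $\OO(i,j)$ on $\PP^1_\Z\times\PP^1_\Z$, put
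$$
C_n(\E)=\RG\bigl(\F_n\otimes\varphi_n^*(\E(1,1))\bigr).
$$

\begin{lem}\label{ulrich}
The natural morphisms $\RG(\E)\otimes_\Z^{\mathbf L}D_n\to C_n(\E)$ induce isomorphisms in $\A$ on the sequences of homology modules in each degree.
\end{lem}

\begin{proof}
This holds for $\E=\OO$ by (N1). For $\OO(-1,0)$, $\OO(0,-1)$ and $\OO(-1,-1)$, the source is zero and the homology of the target vanishes in $\A$ by (N2). By the Euler sequences, these four bundles generate every $\OO(i,j)$ under cones and shifts. The five lemma finishes the proof.
\end{proof}

We now have everything needed for the last main result.

\begin{thm}\label{free}
Put $G=\bigoplus_{n\ge1}(R/\p^{L_n})[n^2]$. Then $\Lambda$ embeds in the lattice of thick tensor ideals of $\dm(R)$ lying between $\langle G\rangle$ and $\langle G\rangle^\sat$. In particular, if $\dim R\ge3$, then the lattice of thick tensor ideals of $\dm(R)$ satisfies only those identities which hold in all lattices.
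\end{thm}

\begin{proof}
We divide the proof into five steps.

\emph{Step 1: the ideals.}
There are countably many pairs $\pi=(p,q)$ of terms with $p\nleq q$. Assign to them pairwise disjoint infinite sets $\Omega_\pi$ of positive integers. For each $\pi$, take the quiver and the classes $\cS^\pi_s$ of Lemma \ref{quiver}. Choose $k$ so large that $H=\Gamma(\PP^1_\Z\times\PP^1_\Z,\OO(1,k))$ has a basis $\{\sigma_h\}$ whose index set contains $0$, the vertices and the arrows as distinct elements.

For a representation $U$, put $|U|=\bigoplus_vU_v$. Define $\rho:H\otimes|U|\to|U|$ by letting $\sigma_0$ act as the identity, $\sigma_v$ as the projection onto $U_v$, $\sigma_\varepsilon$ as the arrow $\varepsilon$, and the other basis elements as zero. Let $\E(U)$ be the complex
$$
H\otimes|U|\otimes\OO(-1,-k)\xrightarrow{(\mathrm{ev},\,-\rho)}(|U|\otimes\OO)\oplus(|U|\otimes\OO(-1,-k))
$$
in degrees $1$ and $0$. Since $\OO(-1,-k)$ has no cohomology,
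\begin{equation}\label{coh}
\RG(\E(U))\cong|U|\cong\RG(\E(U)(1,k)),
\end{equation}
and multiplication by $\sigma_h$ from the left term to the right term is $\rho(\sigma_h\otimes-)$. Put
$$
\Psi_n(U)=C_n(\E(U)(0,k)),\qquad\Psi^\pi(U)=\textstyle\bigoplus_{n\in\Omega_\pi}\Psi_n(U)[n^2].
$$
Each $\Psi_n(U)$ is a bounded complex of $R/\p^{L_n}$-modules in degrees $\ge-2$ with finitely generated homology. So $\Psi^\pi$ is an additive functor to $\dm(R)$, and it takes short exact sequences to exact triangles. Moreover, $\Psi_n(U)$ is a direct summand of $(R/\p^{L_n})\otimes\Psi_n(U)$. Hence $\Psi^\pi(U)$ is a direct summand of $G\otimes\bigoplus_{n\in\Omega_\pi}\Psi_n(U)$, and lies in $\langle G\rangle^\sat$.

For each generator $g$ of $\Lambda$, let $\X_g$ be the thick tensor ideal generated by $G$ and all the $\Psi^\pi(\cS^\pi_g)$. This extends to a lattice homomorphism $r\mapsto\X_r$ from $\Lambda$ to the stated interval. By Lemma \ref{quiver}(1) and induction on terms,
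\begin{equation}\label{lower}
\Psi^\pi(\cS_r^\pi)\subseteq\X_r\quad\text{for all }r.
\end{equation}
Fix $\pi=(p,q)$. It remains to prove that $\X_p\nsubseteq\X_q$. From now on, the quiver and $k$ are those of $\pi$, and the ultrafilter $\omega$ is chosen to contain $\Omega_\pi$.

\emph{Step 2: test functors.}
Put $Q_n=\RG(\K(0,-kN_n))$ and $Q'_n=\RG(\K(N_n,0))$. These are perfect complexes in degrees $\ge-2$. Define homological functors $\dm(R)\to\A$ by
$$
\Phi_j(X)=(\h_{n^2+j}(X\otimes Q_n))_n,\qquad\Phi'_j(X)=(\h_{n^2+j}(X\otimes Q'_n))_n\qquad(j\in\Z).
$$
The sections $\varphi_n^*\sigma_h$ give natural transformations $\sigma_h:\Phi_j\to\Phi'_j$. Let $\M$ consist of the $X\in\dm(R)$ satisfying both of the following.
\begin{enumerate}[(a)]
\item There is an integer $c$ such that $x^{cL_{n-1}}\h_i(X\otimes W)=0$ for all $n\ge1$, all $i<n^2-c$, and all complexes $W$ in nonnegative degrees.
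\item For all $j$, one has $\lambda(\Phi_jX)<\infty$, and $\sigma_0:\Phi_jX\to\Phi'_jX$ is an isomorphism.
\end{enumerate}
Then $\M$ is a thick subcategory. Let $\B$ be the abelian category of objects of $\A$ with finite $\lambda$, equipped with a family of endomorphisms $T_h$. Setting $T_h=\sigma_0^{-1}\sigma_h$ makes each $\Phi_j$ a homological functor $\M\to\B$.

Let $X\in\M$ and $Z\in\dm(R)$. Then $X\otimes Z$ satisfies (a). For fixed $j$, condition (a) shows that $\Phi_j$ and $\Phi'_j$ vanish on $X\otimes Z_{\ge s+1}$ when $s$ is large. So for large $s$, the morphism $X\otimes Z_{\le s}\to X\otimes Z$ induces isomorphisms on $\Phi_j$ and $\Phi'_j$. Its source lies in $\thick X$. Consequently, if $\W\subseteq\B$ is closed under kernels, cokernels and extensions, then
$$
\M(\W)=\{X\in\M\mid\Phi_jX\in\W\text{ for all }j\}
$$
is a thick tensor ideal of $\dm(R)$.

\emph{Step 3: values on the generators.}
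Let $X$ be $G$ or one of the complexes $\Psi^{\pi'}(U)$. Its summands of index less than $n$ are killed by $x^{L_{n-1}}$, and the others live in degrees $\ge n^2-2$. So (a) holds. For fixed $j$ and large $n$, the summands of index greater than $n$ do not contribute to the $n$th terms of $\Phi_jX$ and $\Phi'_jX$. Hence, in $\A$, we may compute these terms from the $n$th summand alone.

If $\pi'\ne\pi$, that summand is zero for $n\in\Omega_\pi$. If $X=G$, condition (N2) applies to it. In both cases $\Phi_jX=\Phi'_jX=0$ for all $j$. If $X=\Psi^\pi(U)$, then Lemma \ref{kunneth} lets us replace $\Psi_n(U)\otimes Q_n$ by $C_n(\E(U))$, and $\Psi_n(U)\otimes Q'_n$ by $C_n(\E(U)(1,k))$, compatibly with the $\sigma_h$. By Lemma \ref{ulrich} and \eqref{coh}, we get $X\in\M$ and
$$
\Phi_0(\Psi^\pi(U))\cong|U|\otimes_\Z D,\qquad\Phi_j(\Psi^\pi(U))=0\quad(j\ne0),
$$
where $T_h$ acts through $\rho(\sigma_h\otimes-)$.

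\emph{Step 4: semistability.}
For a vertex $v$ and $M\in\B$, put $d_v(M)=\inf_{s\ge1}\lambda(T_v^sM)$. By \eqref{rank}, $d_v$ is additive on $\B$. For an arrow $\varepsilon:v\to w$, put $\theta_\varepsilon=d_v-d_w$. Let $\W_\varepsilon$ consist of the $\theta_\varepsilon$-semistable objects in the sense of King \cite{K}: those $M$ with $\theta_\varepsilon(M)=0$ and $\theta_\varepsilon(M')\le0$ for every subobject $M'$. This class is closed under extensions. The image of a morphism between two of its objects has both $\theta_\varepsilon\le0$ and $\theta_\varepsilon\ge0$, so the class is closed under kernels and cokernels too.

Suppose that $\varepsilon$ acts bijectively in $U$. For every subobject $M'$ of $|U|\otimes D$, the operator $T_\varepsilon$ embeds $T_vM'$ in $T_wM'$, and it is an isomorphism between them when $M'=|U|\otimes D$. As $T_v$ and $T_w$ are idempotent here, we have $|U|\otimes D\in\W_\varepsilon$.

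\emph{Step 5: conclusion.}
We claim that $\X_r\subseteq\M(\W_\varepsilon)$ for every arrow $\varepsilon$ labeled $r$, and argue by induction on the term $r$. If $r$ is a generator, this follows from Lemma \ref{quiver}(2) and Steps 2--4. If $r=a\vee b$, then the parallel arrows labeled $a$ and $b$ have the same $\theta$ as $\varepsilon$, so $\M(\W_\varepsilon)$ contains $\X_a$ and $\X_b$. If $r=a\wedge b$, let $\varepsilon_1,\dots,\varepsilon_4$ be the parallel path. Then $\theta_\varepsilon=\sum_i\theta_{\varepsilon_i}$, so $\bigcap_i\W_{\varepsilon_i}\subseteq\W_\varepsilon$. Hence $\X_a\cap\X_b\subseteq\M(\W_\varepsilon)$, which proves the claim.

Finally, take an arrow $\varepsilon:v\to w$ labeled $q$ and $U\in\cS^\pi_p$ as in Lemma \ref{quiver}(3). Then
$$
\theta_\varepsilon(|U|\otimes D)=(\operatorname{rank}U_v-\operatorname{rank}U_w)\,\lambda(D)\ne0.
$$
By the claim $\Psi^\pi(U)\notin\X_q$, while $\Psi^\pi(U)\in\X_p$ by \eqref{lower}.
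\end{proof}

The proof needs the fiber of $\Sigma$ over $\p$ to be a surface, since on $\PP^1$ there is no acyclic line bundle whose dual has many sections. This leaves the following.

\begin{ques}
Does the lattice of thick tensor ideals of $\dm(R)$ satisfy a nontrivial identity when $R$ is a regular local ring of dimension two? Does it contain every finite lattice when $\dim R\ge3$?
\end{ques}

\begin{thebibliography}{99}
\bibitem{A} K. Aoki, Quasiexcellence implies strong generation, \emph{J. Reine Angew. Math.} 780 (2021), 133--138.
\bibitem{B} P. Balmer, The spectrum of prime ideals in tensor triangulated categories, \emph{J. Reine Angew. Math.} 588 (2005), 149--168.
\bibitem{Bh} B. Bhatt, On the direct summand conjecture and its derived variant, \emph{Invent. Math.} 212 (2018), 297--317.
\bibitem{BS} B. Bhatt and P. Scholze, Projectivity of the Witt vector affine Grassmannian, \emph{Invent. Math.} 209 (2017), 329--423.
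\bibitem{GS} S. Gratz and G. Stevenson, Approximating triangulated categories by spaces, arXiv:2205.13356.
\bibitem{Ho} M. Hochster, Non-openness of loci in Noetherian rings, \emph{Duke Math. J.} 40 (1973), 215--219.
\bibitem{H} M. J. Hopkins, Global methods in homotopy theory, in \emph{Homotopy theory (Durham, 1985)}, London Math. Soc. Lecture Note Ser. 117, 1987, 73--96.
\bibitem{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem{IMW} S. B. Iyengar, L. Ma and M. E. Walker, Lim Ulrich sequences and Boij--S\"oderberg cones of sheaves on projective varieties, \emph{Forum Math. Sigma} 11 (2023).
\bibitem{J} B. J\'onsson, On the representation of lattices, \emph{Math. Scand.} 1 (1953), 193--206.
\bibitem{K} A. D. King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math. Oxford} 45 (1994), 515--530.
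\bibitem{MMRS} L. Ma, P. M. McDonald, R. R.G. and K. Schwede, The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings, arXiv:2510.11540.
\bibitem{MT} H. Matsui and R. Takahashi, Thick tensor ideals of right bounded derived categories, \emph{Algebra Number Theory} 11 (2017), 1677--1738.
\bibitem{N} A. Neeman, The chromatic tower for $D(R)$, \emph{Topology} 31 (1992), 519--532.
\bibitem{SZ} B. Sanders and Y. Zhang, The Balmer spectrum of pseudo-coherent complexes over a discrete valuation ring, arXiv:2508.17603.
\bibitem{Ve} C. Verasdanis, Non-distributive lattices of thick tensor-ideals via trivial extensions, arXiv:2606.18217.
\bibitem{Z} L. Zhu, Spectra, growth, and localization in half-bounded tensor triangular geometry, arXiv:2610.34469.
\end{thebibliography}
\end{document}
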